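\documentclass[11pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MF}{\mathcal{F}}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}\mbox{ \ }}%
        {\qquad\hspace*{\fill}$\Box$\end{trivlist}}

\title{\textbf{Distance-two coloring and star coloring: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let every vertex $v$ of a graph be given a set $\Sigma(v)$ of its
neighbors, and ask for a coloring that repeats no color inside any of
these sets. Dvo\v{r}\'ak and Esperet showed that, on a class of graphs,
the number of colors needed is bounded in terms of $\max_v|\Sigma(v)|$
exactly when the class has bounded star chromatic number, and that the
bound is then linear. Their proof relies on earlier theorems about
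subdivisions and acyclic colorings. We give a short proof that uses only
the union bound, Chebyshev's inequality and greedy coloring. Its main
lemma also answers a question of van den Heuvel on strong colorings of
hypergraphs.

\bigskip\noindent
\emph{Keywords}: Distance-two coloring; star coloring; strong coloring
of hypergraphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A \emph{neighborhood system}
$\Sigma$ for $G$ assigns to each vertex $w$ a subset $\Sigma(w)$ of its
neighborhood $N(w)$. A coloring of $V$, not necessarily proper, is a
\emph{$\Sigma$-coloring} if it is injective on every $\Sigma(w)$. We
write $\chi(\Sigma)$ for the fewest colors in a $\Sigma$-coloring, and
$\rho(\Sigma)$ for the largest size of a set $\Sigma(w)$. A class $\MF$
of graphs is \emph{$\sigma$-bounded} if, for some function $f$, all
neighborhood systems for its members satisfy
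$\chi(\Sigma)\le f(\rho(\Sigma))$. It is \emph{linearly
$\sigma$-bounded} if $\chi(\Sigma)/\rho(\Sigma)$ is bounded over all
such systems with $\rho(\Sigma)\ge1$.

A \emph{star coloring} is a proper coloring with no 2-colored path on
four vertices; equivalently, any two color classes induce a star forest.
The \emph{star chromatic number} $\chi_s(G)$ is the fewest colors in a
star coloring of $G$.

\medskip

Amini, Esperet and van den Heuvel~\cite{AEH} proved that the graphs on a
fixed surface form a linearly $\sigma$-bounded class. Dvo\v{r}\'ak and
Esperet~\cite{DE} then characterized all $\sigma$-bounded classes
(Theorem~\ref{th:main} below). The difficult step is to obtain a star
coloring from a bound on $\chi(\Sigma)$ for the systems with
$\rho(\Sigma)=2$. For this they combine three earlier results. The first
says that large minimum degree forces the 1-subdivision of a graph of
large chromatic number~\cite[Lemma~7]{Dvo}. The second says that large
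acyclic chromatic number forces a graph of large chromatic number or its
1-subdivision~\cite[Theorem~3]{Dvo}. The third bounds the star chromatic
number in terms of the acyclic chromatic number~\cite{ACKKR}.
Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{DOW} later proved a
fractional strengthening of the first result. They pass to a bipartite
subgraph, extract an unbalanced subgraph from it using two Chernoff
bounds, and then analyze a random choice of pairs.

\medskip

Our proof needs none of these results. From~\cite{Dvo,DOW} it keeps the
idea of restricting to a small random set $B$ and choosing pairs that
defeat every coloring of $B$. There are two simplifications.

First, we never construct a subdivision, so the vertices that choose the
pairs may themselves lie in $B$. A union bound then gives a linear
inequality valid for \emph{every} set $B$, and we simply average it, in
the manner of Clarkson and Shor~\cite{CS}. No bipartite subgraph and no
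particular set $B$ has to be found.

Second, this inequality yields a vertex ordering from which the star
coloring is obtained directly, so acyclic colorings disappear. The
conditions we impose on the coloring are those used by Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NO} and by Albertson \emph{et
al.}~\cite{ACKKR}.

\medskip

Section~\ref{sec:star} contains the whole proof. In
Section~\ref{sec:hyp}, which is not needed for it, we apply the main
lemma to a question of van den Heuvel~\cite{IML}.
Section~\ref{sec:rem} discusses the bounds and recovers the results on
subdivisions used in~\cite{DE}.

\section{Star Coloring}\label{sec:star}

\begin{theorem}[Dvo\v{r}\'ak and Esperet~\cite{DE}]\label{th:main}
For every class $\MF$ of graphs, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\MF$ is linearly $\sigma$-bounded;
\item[(ii)] $\MF$ is $\sigma$-bounded;
\item[(iii)] $\chi(\Sigma)$ is bounded over the neighborhood systems
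  $\Sigma$ with $\rho(\Sigma)=2$ for graphs in $\MF$;
\item[(iv)] $\chi_s$ is bounded on $\MF$.
\end{itemize}
\end{theorem}

Since one color suffices when $\rho(\Sigma)\le1$, the definitions give
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). We prepare (iii)
$\Rightarrow$ (iv) with two lemmas. A \emph{pair system} of $\Sigma$ is
a system $\Sigma'$ with $\Sigma'(w)\subseteq\Sigma(w)$ and
$|\Sigma'(w)|\le2$ for all $w$. Let $\kappa(\Sigma)$ be the maximum of
$\chi(\Sigma')$ over the pair systems $\Sigma'$ of $\Sigma$.

\begin{lemma}\label{lem:count}
Let $k\ge2$ and $s\ge4k$ be integers, and suppose that
$\kappa(\Sigma)\le k$. For every $U\subseteq V$, at most
$16k^2(\ln k)\,|U|/s$ vertices $w$ satisfy $|\Sigma(w)\cap U|\ge s$.
\end{lemma}

\begin{proof}
For $B\subseteq V$, let $A(B)=\{w\in V:|\Sigma(w)\cap B|\ge2k\}$. We
first show that
\begin{equation}\label{eq:lin}
|A(B)|\le 2k(\ln k)\,|B|.
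\end{equation}
For each $w\in A(B)$, fix $2k$ elements of $\Sigma(w)\cap B$ and choose
a pair of them uniformly at random, independently for different $w$.
Any $k$-coloring of $2k$ elements has at least $k$ monochromatic pairs,
which is more than a fraction $\frac1{2k}$ of all pairs. So a fixed
$k$-coloring of $B$ separates all the chosen pairs with probability at
most $(1-\frac1{2k})^{|A(B)|}\le e^{-|A(B)|/(2k)}$. But
$\kappa(\Sigma)\le k$, so in every outcome some $k$-coloring of $B$
separates them all. The union bound gives
$1\le k^{|B|}e^{-|A(B)|/(2k)}$, which is~(\ref{eq:lin}).

Now put each vertex of $U$ into $B$ independently with probability
$4k/s$. Suppose that $m$ vertices $w$ satisfy $|\Sigma(w)\cap U|\ge s$.
For each of them, $|\Sigma(w)\cap B|$ has mean $\mu\ge4k$ and variance
at most $\mu$. By Chebyshev's inequality, $w\notin A(B)$ with
probability at most $\mu/(\mu/2)^2\le 1/k\le 1/2$. Taking expectations
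in~(\ref{eq:lin}), we get $m/2\le 2k(\ln k)\cdot 4k|U|/s$.
\end{proof}

The second lemma is the product construction
of~\cite[Section~6]{DE}.

\begin{lemma}\label{lem:prod}
If $\kappa(\Sigma)\le k$ and $\rho(\Sigma)\le r$, then
$\chi(\Sigma)\le k^{\binom r2}$.
\end{lemma}

\begin{proof}
Number the elements of each $\Sigma(w)$. For $1\le i<j\le r$, some
$k$-coloring $c_{ij}$ separates the $i$th and $j$th elements of every
$\Sigma(w)$ of size at least $j$. Color each vertex $v$ with the tuple
$(c_{ij}(v))_{i<j}$.
\end{proof}

\noindent
\emph{Proof of (iii) $\Rightarrow$ (iv).} Let $k\ge2$ be an integer
bound in (iii), let $d=\lfloor16k^2\ln k\rfloor$, and let $G\in\MF$.
Every neighborhood system for $G$ has $\kappa\le k$. Apply
Lemma~\ref{lem:count} to the system of full neighborhoods, with
$s=d+1$. It shows that every non-empty $U\subseteq V$ contains a vertex
with at most $d$ neighbors in $U$. Deleting such vertices one at a time
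and reversing the order, we obtain an ordering $\prec$ of $V$ in which
each vertex $w$ has at most $d$ earlier neighbors. Let $\Sigma(w)$ be
the set of these neighbors.

By Lemma~\ref{lem:prod}, there is a $\Sigma$-coloring $c_1$ with at most
$k^{\binom d2}$ colors. Define $c_2$ greedily along $\prec$, letting
each $v$ avoid the colors on $\Sigma(v)$ and on the sets $\Sigma(w)$
with $w\in\Sigma(v)$. This gives a proper coloring with at most
$d^2+d+1$ colors.

Consider a path $xyzt$, where by symmetry $z\prec y$. If $x\prec y$,
then $x,z\in\Sigma(y)$, so $c_1(x)\ne c_1(z)$. If $y\prec x$, then
$y\in\Sigma(x)$ and $z\in\Sigma(y)$, so $c_2(x)\ne c_2(z)$. In both
cases the proper coloring $(c_1,c_2)$ gives three different colors to
$x,y,z$. It is therefore a star coloring, and
$\chi_s(G)\le(d^2+d+1)\,k^{\binom d2}$.\hfill$\Box$

\medskip

The remaining implication was already short in~\cite[Lemma~5]{DE}. We
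give that argument, with the orientations removed.

\medskip

\noindent
\emph{Proof of (iv) $\Rightarrow$ (i).} Let $c$ be a star coloring of
$G$ with $q$ colors, and let $\Sigma$ be a neighborhood system with
$\rho=\rho(\Sigma)\ge1$. Say that distinct vertices $u$ and $v$
\emph{clash at $w$} if $u,v\in\Sigma(w)$ and $c(u)=c(v)$. If $v$ clashes
with $u$ at $w$, then $v$ has no neighbor $w'\ne w$ of color $c(w)$,
since $uwvw'$ would be a 2-colored path. Hence $v$ has clashes at no
more than $q$ vertices $w$, and so with no more than $q(\rho-1)$
vertices $u$. A greedy coloring $c'$ with $q(\rho-1)+1\le q\rho$ colors
thus separates all clashing pairs. Then $(c,c')$ is a $\Sigma$-coloring,
and $\chi(\Sigma)\le q^2\rho$.\hfill$\Box$

\medskip

This completes the proof of Theorem~\ref{th:main}.

\section{Hypergraphs}\label{sec:hyp}

A hypergraph is a neighborhood system for its incidence graph: put
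$\Sigma(e)=e$ for each hyperedge $e$, and leave the other sets empty.
Then $\chi(\Sigma)$ is the strong chromatic number and $\rho(\Sigma)$ is
the rank. Moreover, $\kappa(\Sigma)$ is the largest chromatic number of
a graph formed by choosing one pair from each hyperedge of size at least
two.

Prompted by~\cite{DE}, van den Heuvel~\cite[Section~4.3.2]{IML} asked
whether $\chi(\Sigma)\le f(\kappa(\Sigma))\,\rho(\Sigma)$ for some
function $f$, and reported a proof by Pokrovskiy for $\kappa(\Sigma)=2$.
Theorem~\ref{th:main} does not apply directly, since its hypothesis
concerns all systems for the incidence graph. Lemma~\ref{lem:count},
however, concerns a single system, and it gives a positive answer. We
are not aware of an earlier one.

\begin{theorem}\label{th:hyp}
Let $k\ge2$ be an integer and let $C=16k^2\ln k$. If
$\kappa(\Sigma)\le k$ and $\rho=\rho(\Sigma)\ge1$, then
$\chi(\Sigma)\le 3C\,k^{\binom{4k}2}\rho$.
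\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prod} we may assume that $\rho\ge4k$. Given a
non-empty $U\subseteq V$, put $x_w=|\Sigma(w)\cap U|$, and call $w$
\emph{large} if $x_w\ge4k$. Let $m_s$ count the vertices $w$ with
$x_w\ge s$. By Lemma~\ref{lem:count},
\[
\sum_{w\text{ large}}x_w^2
=(4k)^2m_{4k}+\sum_{s=4k+1}^{\rho}(2s-1)\,m_s
\le \bigl(4k+2(\rho-4k)\bigr)\,C|U|\le 2C\rho\,|U|.
\]
So for some $v\in U$, the sum of $x_w$ over the large $w$ with
$v\in\Sigma(w)$ is at most $2C\rho$. Starting from $U=V$, delete such
vertices one at a time, and let $\prec$ be the reverse order. Let
$\Sigma_0(w)$ consist of the first $4k$ elements of $\Sigma(w)$ under
$\prec$, or of all of them if there are fewer. Lemma~\ref{lem:prod}
gives a $\Sigma_0$-coloring $c_1$ with at most $k^{\binom{4k}2}$ colors.

If $v\in\Sigma(w)\setminus\Sigma_0(w)$, then $w$ was large when $v$ was
deleted. Hence, for each $v$, these sets $\Sigma(w)$ together contain at
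most $2C\rho$ vertices earlier than $v$. Define $c_2$ greedily along
$\prec$ so that $v$ avoids their colors. This takes at most
$2C\rho+1\le3C\rho$ colors. Two vertices $u\prec v$ of $\Sigma(w)$ are
separated by $c_1$ if $v\in\Sigma_0(w)$, and by $c_2$ otherwise. Thus
$(c_1,c_2)$ is a $\Sigma$-coloring.
\end{proof}

\section{Remarks}\label{sec:rem}

The degeneracy bound $d=O(k^2\log k)$ of Section~\ref{sec:star} is tight
up to the logarithm. Indeed, a pair system for $K_n$ has at most $n$
pairs, so it needs at most $1+\sqrt{2n}$ colors.

As van den Heuvel notes~\cite{IML}, the exponent $\binom r2$ in
Lemma~\ref{lem:prod} can be lowered to $r-1$. To see this, build the
product one factor at a time, choosing in each set a pair that is still
monochromatic; every set that has such a pair gains a color. The
coefficient of $\rho$ in Theorem~\ref{th:hyp} then becomes $k^{O(k)}$.
Using that theorem to obtain $c_1$ in the proof of (iii) $\Rightarrow$
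(iv) gives $\chi_s(G)\le k^{O(k)}$.

\medskip

The two results on subdivisions used in~\cite{DE}, Lemmas~2 and~3 there,
follow from our proof. Suppose that every graph whose 1-subdivision is a
subgraph of $G$ is $t$-colorable, and let $\rho(\Sigma)\le2$. The graph
joining each $w$ to the elements of $\Sigma(w)$ has at most $2n$ edges
on any $n$ vertices, so it has a proper 5-coloring. For a color class
$X$, let $H$ be the graph on $X$ whose edges are the pairs
$\Sigma(w)\subseteq X$. The corresponding vertices $w$ lie outside $X$
and are distinct for distinct edges. Hence $G$ contains the
1-subdivision of $H$, and $H$ is $t$-colorable. Using separate palettes
for the five classes, we get $\chi(\Sigma)\le5t$. The proof of (iii)
$\Rightarrow$ (iv) now shows that $G$ has degeneracy at most
$400t^2\ln(5t)$, and that $\chi_s(G)$ is bounded in terms of $t$.

\end{document}
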